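\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\varkappa}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\mathbb{R}^d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}_d}
\newcommand{\1}{\mathbf{1}}

\title{Kesten's bound without regularity assumptions\\
and sub-exponential densities on $\X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a$ be a bounded probability density on $\X$ which is positive near infinity, and let $2\rho$ be the upper limit of $(a*a)/a$ at infinity. We prove that the upper limit of $a^{*n}/a$ is at most $n\rho^{n-1}$, and that Kesten's bound $a^{*n}\leq C_\delta(\rho+\delta)^na$ holds outside a fixed ball. No symmetry, monotonicity or long-tail property is assumed, and the constant $n\rho^{n-1}$ and the base $\rho$ are optimal. We also prove Kesten's bound for the right tails of general distributions and bounded densities on the real line. If $(a*a)/a$ converges at infinity, we show that $a^{*n}\sim n\rho^{n-1}a$ and describe the possible tails. This holds although the shift condition in the usual definition of convolution equivalence may fail for $d\geq2$. The results are applied to the non-local heat equation.
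\end{abstract}

\section{Introduction}

For a probability distribution $F$ on $\R$, write $\overline F(s):=F((s,\infty))$. A distribution on $\R_+:=[0,\infty)$ is \emph{sub-exponential} if $\overline{F*F}(s)\sim2\overline F(s)$ as $s\to\infty$, see \cite{Chi}. For a probability density $f$ on $\R_+$, the customary definition has two parts:
\begin{equation}\label{eq:classical}
(f*f)(s)\sim 2f(s),\qquad f(s+\tau)\sim f(s)\ \text{ for each }\tau,\qquad s\to\infty .
\end{equation}
The second one is called the long-tail property. Together they give $f^{*n}\sim nf$ and, for a bounded $f$, \emph{Kesten's bound}: for each $\delta>0$,
\begin{equation}\label{eq:Kesten}
f^{*n}(s)\leq C_\delta(1+\delta)^nf(s),\qquad s>s_\delta,\ n\in\N;
\end{equation}
see \cite{AFK,CNW,Klu}, and \cite{AN} for distributions. It is this uniform estimate that allows one to pass from a fixed number of summands to random sums, renewal series and heat kernels.

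Suppose that only the upper limit $c$ of $\overline{F*F}/\overline F$ is known. For $F$ on $\R_+$, Shimura and Watanabe \cite{SW} proved the analogue of \eqref{eq:Kesten} with the base $c-1+\delta$. The base $c-\int e^{\gamma s}F(ds)+\delta$ is available if, in addition, $\overline F(s-\tau)\sim e^{\gamma\tau}\overline F(s)$, see \cite[Proposition~6.3]{WCX}. For densities on the whole $\R$, Finkelshtein and Tkachov \cite{FT} proved \eqref{eq:Kesten} when $f$ is bounded, satisfies \eqref{eq:classical}, and is almost decreasing at $+\infty$. Our first result, proved in Theorem~\ref{thm:line}, removes all conditions on the shape of the tail and lowers the base to $c/2$.

\begin{thm}\label{thm:A}
Let $F$ be a probability distribution on $\R$. Let $f_n$ be the tail function of $F^{*n}$ or, if $F$ has a bounded density, the density of $F^{*n}$. Suppose that $f_1(s)>0$ for large $s$ and that $c:=\limsup_{s\to\infty}f_2(s)/f_1(s)<\infty$. Then, for each $\delta>0$, there are $C_\delta,s_\delta$ such that
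\[
f_n(s)\leq C_\delta\bigl(\max\{1,c/2\}+\delta\bigr)^nf_1(s),\qquad s>s_\delta,\ n\in\N.
\]
\end{thm}

Our main subject is the multi-dimensional case. The comparison of $a*a$ with a density $a$ on $\X$ was left open in \cite{FT}, even for radial $a$. The bound obtained there, for radial densities with sufficiently regular profiles, has $a^\alpha$, $\alpha<1$, on its right-hand side. Kaleta and Sztonyk \cite{KS17,KS19} and Kaleta and Ponikowski \cite{KP} developed a theory for densities comparable to a decreasing radial function. For those, the boundedness of $(a*a)/a$ at infinity gives $a^{*n}\leq C^na$ there with some constant $C$. If, moreover, the \emph{shift condition}
\begin{equation}\label{eq:shift}
\lim_{s\to\infty}\frac{a(s\omega+y)}{a(s\omega)}=e^{-\gamma\,\omega\cdot y},\qquad y\in\X,
\end{equation}
holds in a direction $\omega$, then the expected asymptotics of $a^{*n}(s\omega)$ is equivalent to a single big jump condition such as \eqref{eq:onejump} below. See \cite{BK} for an overview.

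We show that no such structure is needed. Let $\A$, $d\geq1$, be the set of all bounded Borel probability densities on $\X$ which are positive outside some ball. Our main result, contained in Theorem~\ref{thm:main}, is the following.

\begin{thm}\label{thm:B}
Let $a\in\A$ and $\displaystyle 2\rho:=\limsup_{|x|\to\infty}\frac{(a*a)(x)}{a(x)}<\infty$. Then $\rho\geq1$,
\begin{equation}\label{eq:B1}
\limsup_{|x|\to\infty}\frac{a^{*n}(x)}{a(x)}\leq n\rho^{n-1},\qquad n\in\N,
\end{equation}
and there is $R>0$ such that, for each $\delta>0$ and some $C_\delta$,
\begin{equation}\label{eq:B2}
a^{*n}(x)\leq C_\delta(\rho+\delta)^na(x),\qquad |x|>R,\ n\in\N.
\end{equation}
\end{thm}

For every $d$ and every $\rho\geq1$, there is a density with equality in \eqref{eq:B1} for all $n$, so the base in \eqref{eq:B2} cannot be lowered either. Theorem~\ref{thm:level} is an explicit version which is valid on the whole space and does not require positivity. Corollary~\ref{cor:exact} gives the best base for each individual density, and hence a necessary and sufficient condition for Kesten's bound.

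When the upper limit is a limit, the rest of the sub-exponential theory follows as well. Set
\[
\widehat a(\la):=\int_\X e^{\la\cdot x}a(x)\,dx,\qquad K:=\{\la\in\X:\widehat a(\la)<\infty\}.
\]
The next statement combines Theorems~\ref{thm:limit} and~\ref{thm:structure}.

\begin{thm}\label{thm:C}
Let $a\in\A$ and $(a*a)(x)/a(x)\to2\rho<\infty$ as $|x|\to\infty$. Then $a^{*n}(x)\sim n\rho^{n-1}a(x)$ for all $n\in\N$, and
\begin{equation}\label{eq:onejump}
\lim_{L\to\infty}\limsup_{|x|\to\infty}\frac1{a(x)}\int_{|y|>L,\ |x-y|>L}a(x-y)a(y)\,dy=0 .
\end{equation}
Moreover, either $K=\{0\}$, $\rho=1$ and $a$ is long-tailed, or $K$ is a strictly convex body and $\widehat a=\rho$ on its boundary. If $a$ is radial, then \eqref{eq:shift} holds for some $\gamma\geq0$.
\end{thm}

Thus the single relation $a*a\sim2a$ can serve as the definition of a sub-exponential density on $\X$ within the class of densities without exponential moments. The last assertion of Theorem~\ref{thm:C} fails for non-radial densities in every dimension $d\geq2$ (Proposition~\ref{prop:spiral}). Consequently, the theorem cannot be reduced to the known results by first verifying \eqref{eq:shift}.

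The proof of Theorem~\ref{thm:B} builds on two earlier ideas. One is the truncation of a weight from above by a small constant, used in \cite{FT}. The other is due to Carlen, Jauslin, Lieb and Loss \cite{CJLL}, who expanded an integrable solution of $f\geq f*f$ in a series in $f-f*f$ with positive coefficients; see \cite{Dew} for polynomial inequalities. We use the truncation to turn an inequality at infinity into a global one, and then differentiate the resulting series with respect to a parameter. Theorem~\ref{thm:A} needs a different argument, since nothing is assumed there about the left tail.

Section~\ref{sec:line} treats the real line and is independent of the rest. Section~\ref{sec:space} contains the proof of Theorem~\ref{thm:B}. Theorem~\ref{thm:C} and the examples are in Section~\ref{sec:subexp}, and the Appendix deals with the non-local heat equation. Throughout, $B_r$ is the closed ball of radius $r$ about the origin, $t_+:=\max\{t,0\}$, and $C$ denotes constants which may change from line to line.

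\section{Kesten's bound on the real line}\label{sec:line}

We work under the assumptions of Theorem~\ref{thm:A} and write $f:=f_1$. Fix any $\rho>\max\{1,c/2\}$, and then $R>0$ such that $f>0$ and $f_2\leq2\rho f$ on $[R,\infty)$.

Tails and densities will be handled together by means of measures $m_n^s$ on $\R^n$. For tails, $m_n^s$ is the restriction of $F^{\otimes n}$ to $\{y_1+\dots+y_n>s\}$. For densities, it is the measure $f(y_1)\cdots f(y_n)\,dy_2\cdots dy_n$ on the hyperplane $\{y_1+\dots+y_n=s\}$. In both cases, $m_n^s$ is invariant under permutations of the coordinates and has total mass $f_n(s)$.

\begin{lem}\label{lem:merge}
Let $W:\R^n\to\R_+$ be continuous, non-decreasing in its first argument, and equal to $0$ when this argument is at most $R$. Then
\[
\int W(y_1+y_2,y_3,\dots,y_{n+1})\,dm^s_{n+1}\leq2\rho\int W\,dm_n^s .
\]
\end{lem}
\begin{proof}
Fix $y':=(y_3,\dots,y_{n+1})$, and let $\sigma$ be the sum of these coordinates. For densities, we have to compare $W(s-\sigma,y')f_2(s-\sigma)$ with $2\rho W(s-\sigma,y')f(s-\sigma)$, and both vanish unless $s-\sigma>R$. For tails, we have to compare the integrals of $t\mapsto W(t,y')\1_{\{t>s-\sigma\}}$ with respect to $F*F$ and $2\rho F$. The set where this function exceeds a given positive level is empty or equals $(r,\infty)$ with $r\geq R$, and $f_2(r)\leq2\rho f(r)$.
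\end{proof}

We will apply this to a weight which favours the large summands. Set
\[
V(t):=(t-R)_+^3,\qquad Z(y):=\sum_iV(y_i).
\]
The cube is chosen because
\begin{equation}\label{eq:cube}
V(s+t)\geq V(s)+V(t)+V'(s)\,t+V'(t)\,s,\qquad s,t\in\R .
\end{equation}
Indeed, if $s\leq R$ or $t\leq R$, this is the convexity of $V$. Otherwise, expand $\bigl((s-R)+(t-R)+R\bigr)^3$. The exponent $3$ has a similar role in the moment inequalities of Cox and Kemperman \cite{CK}.

\begin{lem}\label{lem:comb}
For each $\eps\in(0,1)$, there exist $L>0$ and $N\in\N$ with the following property. If $n>N$, $y\in\R^n$, $\sum_iy_i\geq R$ and $Z:=Z(y)\geq L$, then
\begin{equation}\label{eq:comb}
\sum_{i\neq j}\frac{V(y_i+y_j)}{L+V(y_i+y_j)+\sum_{k\neq i,j}V(y_k)}\geq2(1-\eps)\,n\,\frac{Z}{L+Z},
\end{equation}
where the sum is over ordered pairs.
\end{lem}
\begin{proof}
Put $S:=L+Z$, $t_i:=(y_i-R)_+$, and, for a pair $i\neq j$,
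\[
v:=V(y_i)+V(y_j),\qquad \Delta:=V(y_i+y_j)-v,\qquad D:=V'(y_i)y_j+V'(y_j)y_i .
\]
The corresponding term of \eqref{eq:comb} equals $(v+\Delta)/(S+\Delta)$. It is increasing in $\Delta$ because $v<S$, and $\Delta\geq D$ by \eqref{eq:cube}. We claim that
\begin{equation}\label{eq:term}
\frac{v+\Delta}{S+\Delta}\geq\frac{v+D}{S}-\frac{(v+D_+)D_+}{S^2}.
\end{equation}
If $D>0$, the left-hand side is at least $(v+D)/(S+D)$, and $1/(S+D)\geq1/S-D/S^2$. If $D\leq0$, it is at least $v/S$ when $\Delta\geq0$, and at least $(v+\Delta)/S$ when $\Delta<0$. This proves \eqref{eq:term}.

Summing over the pairs, we have $\sum v=2(n-1)Z$ and
\[
\sum D=2\sum_iV'(y_i)\sum_{j\neq i}y_j\geq6\sum_it_i^2(R-y_i)=-6Z.
\]
Next, $\sum v^2\leq Z\sum v\leq2nZ^2$. Since $D_+\leq3t_i^2(t_j+R)+3t_j^2(t_i+R)$, H\"older's inequality gives
\[
\sum D_+^2\leq36\sum_it_i^4\sum_j(t_j+R)^2\leq72Z^{4/3}\bigl(n^{1/3}Z^{2/3}+nR^2\bigr)\leq\eta^2nZ^2,
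\]
where $\eta^2:=72(N^{-2/3}+R^2L^{-2/3})$. By \eqref{eq:term} and the Cauchy--Schwarz inequality, the left-hand side of \eqref{eq:comb} is at least
\[
\bigl(2(n-4)-(\sqrt2\,\eta+\eta^2)\,n\bigr)\frac ZS .
\]
It remains to take $N$ and $L$ large.
\end{proof}

Sums without large summands are controlled by a truncated weight, as in \cite{FT}.

\begin{lem}\label{lem:trunc}
For each $L>0$, there are $C$ and $s_0$ such that
\[
g_n(s):=m_n^s\{\max_iy_i\leq L\}\leq C\rho^nf(s),\qquad s>s_0,\ n\in\N.
\]
\end{lem}
\begin{proof}
Let $G$ be the restriction of $F$ to $(-\infty,L]$, so that $g_{n+1}=G*g_n$. Take $s_0>2L+2R$. Then $\theta:=\inf_{[s_0-L,s_0]}f$ is positive. This is clear for tails. For densities, we have $f\geq f_2/(2\rho)$, and $f_2$ is continuous and positive on $(2R,\infty)$.

For $s>s_0$, the set $\{y_1\leq L,\ y_2\leq L\}$ has zero $m_2^s$-measure. Hence $2(G*f)(s)\leq f_2(s)\leq2\rho f(s)$. Let $w:=\theta$ on $(-\infty,s_0]$ and $w:=\min\{f,\theta\}$ on $(s_0,\infty)$. Then $G*w\leq\theta$ everywhere. Since $w\leq f$ on $[s_0-L,\infty)$, we also have $G*w\leq\rho f$ on $(s_0,\infty)$. Therefore $G*w\leq\rho w$ on $\R$. Finally, $g_1$ is bounded and vanishes on $(L,\infty)$, so $g_1\leq Cw$ and $g_n\leq C\rho^{n-1}w$.
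\end{proof}

As $\rho>\max\{1,c/2\}$ is arbitrary, Theorem~\ref{thm:A} follows from the next statement.

\begin{thm}\label{thm:line}
For each $\eps\in(0,1)$, there are $C$ and $s_1$ such that
\[
f_n(s)\leq C\Bigl(\frac{\rho}{1-\eps}\Bigr)^nf(s),\qquad s>s_1,\ n\in\N.
\]
\end{thm}
\begin{proof}
Take $L$ and $N$ from Lemma~\ref{lem:comb}, and let $s>N(R+1)$. For $2\leq n\leq N$, the two largest coordinates have a sum at least $2s/n>R+1$, $m_n^s$-almost everywhere. Lemma~\ref{lem:merge} with $W=\min\{1,(y_1-R)_+\}$ then gives $f_n(s)\leq2\rho n^2f_{n-1}(s)$. Hence $f_n(s)\leq Cf(s)$ for $n\leq N$.

Now let $W(y):=V(y_1)/(L+Z(y))$, which satisfies the conditions of Lemma~\ref{lem:merge}, and set
\[
A_n(s):=\int\frac{Z}{L+Z}\,dm_n^s=n\int W\,dm_n^s\leq f_n(s).
\]
For $n>N$, integrate \eqref{eq:comb} over $\{Z\geq L\}$. By symmetry and Lemma~\ref{lem:merge},
\[
2(1-\eps)n\int_{\{Z\geq L\}}\frac{Z}{L+Z}\,dm_n^s\leq 2\rho\, n(n-1)\int W\,dm^s_{n-1}=2\rho nA_{n-1}(s).
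\]
On $\{Z<L\}$ all coordinates are at most $R+L^{1/3}$, so Lemma~\ref{lem:trunc} applies to this set. Thus, for $n>N$ and $s>s_1$, with $s_1$ and $C$ independent of $n$,
\[
A_n(s)\leq\frac\rho{1-\eps}A_{n-1}(s)+C\rho^nf(s),\qquad f_n(s)\leq2A_n(s)+C\rho^nf(s).
\]
Iterating the first inequality down to $A_N(s)\leq Cf(s)$ and substituting into the second completes the proof.
\end{proof}

\section{Kesten's bound on $\X$}\label{sec:space}

We work with more general expressions than $a*a$. For Theorem~\ref{thm:B}, the case $\Phi(z)=z^2$ below is sufficient.

\begin{defn}
A function $\Phi(z)=\sum_{k\geq2}p_kz^k$ is \emph{admissible} if it is entire, all $p_k\geq0$, and $\Phi\not\equiv0$. For a bounded integrable $b\geq0$, we set
\[
\Phi(b):=\sum_{k\geq2}p_kb^{*k},\qquad \Phi'(b):=\sum_{k\geq2}kp_kb^{*(k-1)}.
\]
\end{defn}

Both functions are bounded and integrable, and $\Phi'$ is strictly increasing on $\R_+$. As usual, $b^{*0}$ is the Dirac measure at the origin. The following lemma is the core of the paper.

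\begin{lem}\label{lem:key}
Let $\Phi$ be admissible, let $T,g\geq0$ be bounded and integrable, let $b:=T+g$, and let $\rho>\int b$. Suppose that
\begin{equation}\label{eq:u}
u:=\Phi'(\rho)\,g-\Phi(b)+\Phi(T)\geq0\quad\text{on }\X .
\end{equation}
Then the functions $D_n:=(b^{*n}-T^{*n})/n$ satisfy
\begin{equation}\label{eq:key}
0\leq\Phi'(\rho)D_n-\sum_{k\geq2}kp_kD_{n+k-1}\leq b^{*(n-1)}*u,\qquad n\in\N .
\end{equation}
\end{lem}
\begin{proof}
For $z\in[0,1]$, define $g_z^{(0)}:=0$ and
\[
\Phi'(\rho)\,g_z^{(j+1)}:=zu+\Phi\bigl(T+g_z^{(j)}\bigr)-\Phi(T).
\]
The expression $\Phi(T+f)-\Phi(T)$ is a sum, with non-negative coefficients, of convolutions of copies of $T$ and $f$, each containing $f$. By induction, $g_z^{(j)}$ is a power series in $z$ without a constant term, its coefficients are non-negative functions which increase with $j$, and $g_1^{(j)}\leq g$. By monotone convergence, the limit $g_z$ is a power series of the same kind, $g_1\leq g$, and
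\begin{equation}\label{eq:gz}
\Phi'(\rho)\,g_z=zu+\Phi(b_z)-\Phi(T),\qquad b_z:=T+g_z .
\end{equation}
Comparing \eqref{eq:gz} at $z=1$ with \eqref{eq:u}, we get
\[
0\leq\Phi'(\rho)(g-g_1)=\Phi(b)-\Phi(b_1)\leq\Phi'(b)*(g-g_1).
\]
The function $\Phi'(b)$ has integral $\Phi'(\int b)<\Phi'(\rho)$. Taking suprema, we conclude that $g_1=g$. Thus $b_z$ increases from $T$ to $b$ as $z$ runs over $[0,1]$.

All power series involved have non-negative coefficients and converge at $z=1$. They may therefore be convolved and differentiated term by term for $z<1$. Denote $\partial_zg_z\geq0$ by $\dot g_z$. Since convolution is commutative, $\partial_z b_z^{*n}=nb_z^{*(n-1)}*\dot g_z$, and so
\[
D_n=\int_0^1b_z^{*(n-1)}*\dot g_z\,dz,\qquad \Phi'(\rho)\,\dot g_z=u+\sum_{k\geq2}kp_k\,b_z^{*(k-1)}*\dot g_z .
\]
Convolve the second identity with $b_z^{*(n-1)}$ and integrate in $z$:
\[
\Phi'(\rho)D_n=\int_0^1b_z^{*(n-1)}*u\,dz+\sum_{k\geq2}kp_kD_{n+k-1}.
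\]
Since $u\geq0$ and $0\leq b_z\leq b$, this gives \eqref{eq:key}.
\end{proof}

The first consequence is a non-asymptotic form of Kesten's bound.

\begin{thm}\label{thm:level}
Let $a$ be a probability density on $\X$ with $M:=\sup a<\infty$. Let $\theta\in(0,M]$ and $\rho\geq1$ be such that $a*a\leq2\rho a$ on the set $\{a\leq\theta\}$. Then
\[
a^{*n}(x)\leq\Bigl(n-1+\frac M\theta\Bigr)\rho^{n-1}\min\{a(x),\theta\},\qquad x\in\X,\ n\in\N .
\]
\end{thm}
\begin{proof}
We may assume that $\rho>1$, since the case $\rho=1$ follows in the limit. Put $g:=\min\{a,\theta\}$ and $T:=a-g$. Then
\begin{equation}\label{eq:global}
2T*g+g*g\leq2\rho g\quad\text{on }\X.
\end{equation}
Indeed, on $\{a\leq\theta\}$ the left-hand side is at most $a*a\leq2\rho g$. On $\{a>\theta\}$ it is at most $2a*g\leq2\theta=2g$.

Inequality \eqref{eq:global} is \eqref{eq:u} for $\Phi(z)=z^2$. By \eqref{eq:key}, $D_{n+1}\leq\rho D_n$. Since $D_1=g$, it follows that $a^{*n}\leq T^{*n}+n\rho^{n-1}g$. Finally, $T\leq(M/\theta-1)g$, and $T*g\leq\rho g$ by \eqref{eq:global}. Hence $T^{*n}\leq(M/\theta-1)\rho^{n-1}g$.
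\end{proof}

We turn to conditions at infinity. For $a\in\A$ and an admissible $\Phi$, set
\[
\ell_\Phi:=\limsup_{|x|\to\infty}\frac{\Phi(a)(x)}{a(x)},\qquad \ell_n:=\limsup_{|x|\to\infty}\frac{a^{*n}(x)}{a(x)},\qquad a_L:=a\1_{B_L}.
\]
If $k$ vectors have a sum outside $B_{kL}$ and $k-1$ of them lie in $B_L$, then the remaining one does not. Therefore
\begin{equation}\label{eq:disjoint}
k\,\bigl(a_L^{*(k-1)}*a\bigr)(x)\leq a^{*k}(x),\qquad |x|>kL .
\end{equation}

\begin{lem}\label{lem:mass}
Let $f\geq0$ be integrable and positive outside a ball. Let $q\geq0$ be integrable and have a bounded support. If $q*f\leq f$ outside a ball, then $\int q\leq1$. Consequently, $\ell_\Phi\geq\Phi'(1)$ for all $a\in\A$ and all admissible $\Phi$.
\end{lem}
\begin{proof}
Let $\kappa:=\int q>0$, and let $(S_j)$ be the random walk from $0$ with step density $q/\kappa$. Choose a unit vector $\omega$ with $\mathbb E\,S_1\cdot\omega\geq0$, and a half-space $H=\{x\cdot\omega>r\}$ on which $f>0$ and $q*f\leq f$. Iterating the inequality $f\1_H\geq\1_H\cdot\bigl(q*(f\1_H)\bigr)$ and integrating, we get
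\[
\int_Hf\geq\kappa^n\,\mathbb P(S_j\cdot\omega\geq0\text{ for all }j\leq n)\int_Hf .
\]
A finite real sequence with a non-negative sum has a cyclic shift whose partial sums are all non-negative. The probability above is thus at least $\mathbb P(S_n\cdot\omega\geq0)/n$, which exceeds $1/(3n)$ for large $n$ by the central limit theorem. Hence $\kappa\leq1$.

If $\ell_\Phi<c'<\infty$, then, by \eqref{eq:disjoint}, this applies to $f=a$ and $q=\frac1{c'}\sum_{k\leq N}kp_ka_L^{*(k-1)}$. Letting $L,N\to\infty$ gives $\Phi'(1)\leq c'$.
\end{proof}

A density from $\A$ may vanish near the origin, so we modify it there. Until the end of this section, let $a\in\A$ and $\ell_2<\infty$. Fix $R$ such that $a>0$ and $a*a\leq Ca$ outside $B_R$, and put
\[
a^{[\eta]}:=\max\{a,\eta\1_{B_R}\},\quad \eta\in(0,1],\qquad \bar a:=a^{[1]}.
\]

\begin{lem}\label{lem:modify}
Each $a^{[\eta]}$ is bounded away from $0$ on compact sets, and there is $\Lambda\geq1$ such that
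\begin{equation}\label{eq:crude}
\bar a^{*n}\leq\Lambda^{n-1}\bar a,\qquad 0\leq\bigl(a^{[\eta]}\bigr)^{*n}-a^{*n}\leq\eta\, n\Lambda^{n-1}\bar a,\qquad n\in\N,\ \eta\in(0,1].
\end{equation}
\end{lem}
\begin{proof}
The function $a*a$ is continuous and everywhere positive, and $a\geq(a*a)/C$ outside $B_R$. This proves the first claim. As $a_L*a_L\to a*a$ uniformly, we have $\1_{B_R}\leq Ca_L*a_L$ for some $L$. Hence, outside $B_{R+L}$,
\[
\1_{B_R}*a\leq Ca_L*(a*a)\leq Ca_L*a\leq Ca .
\]
Since $\bar a\leq a+\1_{B_R}$, the ratio $(\bar a*\bar a)/\bar a$ is bounded at infinity. By the first claim, it is bounded on $\X$, say by $\Lambda$. This gives the first inequality in \eqref{eq:crude}. The second one follows by telescoping, because $0\leq a^{[\eta]}-a\leq\eta\bar a$.
\end{proof}

In particular, $\ell_\Phi<\infty$ for every admissible $\Phi$.

\begin{lem}\label{lem:split}
Let $\Phi$ be admissible, $\rho>1$ and $\Phi'(\rho)>\ell_\Phi$. Take any sufficiently small $\eta>0$, then any sufficiently small $\theta>0$, and then any sufficiently large $L$. Then the functions
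\[
b:=a^{[\eta]},\qquad T:=(b-\theta)_+\1_{B_L},\qquad g:=b-T
\]
satisfy the assumptions of Lemma~\ref{lem:key}.
\end{lem}
\begin{proof}
Let $\eta$ be such that $\int b<\rho$ and $\ell_\Phi+\eta\Phi'(\Lambda)<\Phi'(\rho)$. By \eqref{eq:crude}, $\Phi(b)\leq\Phi'(\rho)b$ outside some ball $B_{R'}$. Let $\theta<\inf_{B_{R'}}b$ and $L\geq R'$.

If $T(x)=0$, then $x\notin B_{R'}$ and $g(x)=b(x)$, so \eqref{eq:u} holds at $x$. If $T(x)>0$, then $g(x)=\theta$. Since $g\leq\theta+b\1_{\X\setminus B_L}$, we have
\[
\Phi(b)-\Phi(T)\leq\Phi'(b)*g\leq\theta\,\Phi'\Bigl(\int b\Bigr)+\sup\Phi'(b)\int_{|y|>L}b(y)\,dy ,
\]
and the right-hand side is less than $\theta\,\Phi'(\rho)$ for large $L$.
\end{proof}

Theorem~\ref{thm:B} is the case $m=2$ of the next result.

\begin{thm}\label{thm:main}
Let $a\in\A$ and $\ell_2<\infty$. For $m\geq2$, put $\rho_m:=(\ell_m/m)^{1/(m-1)}$. Then $\rho_m\geq1$, and $\rho_n\leq\rho_m$ whenever $n\geq2$ and $m-1$ divides $n-1$. Moreover, for each $\delta>0$ there is $C=C(\delta,m)$ such that
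\[
a^{*n}(x)\leq C(\rho_m+\delta)^na(x),\qquad |x|>R,\ n\in\N .
\]
\end{thm}
\begin{proof}
Let $\Phi(z)=z^m$. By Lemma~\ref{lem:mass}, $\rho_m\geq1$. Fix $\rho>\rho_m$, and take $b,T,g$ from Lemma~\ref{lem:split}. The first inequality in \eqref{eq:key} reads $D_{n+m-1}\leq\rho^{m-1}D_n$. Hence, if $m-1$ divides $n-1$, then
\[
a^{*n}\leq b^{*n}\leq T^{*n}+n\rho^{n-1}g .
\]
Here $T^{*n}$ has a bounded support and $g\leq a$ outside $B_R$. Thus $\ell_n\leq n\rho^{n-1}$, and letting $\rho\downarrow\rho_m$ gives $\rho_n\leq\rho_m$.

By \eqref{eq:u}, $mT^{*(m-1)}*g\leq b^{*m}-T^{*m}\leq m\rho^{m-1}g$. Also, $T\leq\theta^{-1}(\sup b)\,g$. For the same $n$, we obtain $T^{*n}\leq C\rho^{n-1}g$, and therefore $a^{*n}\leq(n+C)\rho^{n-1}\bar a$. The remaining values of $n$ are reached by at most $m-2$ further convolutions with $a$. By \eqref{eq:crude}, each of them costs at most a factor $\Lambda$. It remains to take $\rho<\rho_m+\delta$.
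\end{proof}

\begin{cor}\label{cor:exact}
Let $a\in\A$ and $\ell_2<\infty$. Let $r(a)$ be the infimum of those $r>0$ for which $a^{*n}\leq Cr^na$ outside a ball, with $C$ and the ball independent of $n$. Then
\[
r(a)=\inf_{m\geq2}\rho_m=\lim_{m\to\infty}\rho_m .
\]
In particular, Kesten's bound holds with the base $1+\delta$ for all $\delta>0$ if and only if $\inf_m\rho_m=1$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:main} gives $r(a)\leq\inf_m\rho_m$. If $r>r(a)$, then $\ell_m\leq Cr^m$, so $\limsup_m\rho_m\leq r$.
\end{proof}

\section{Sub-exponential densities on $\X$}\label{sec:subexp}

\subsection{Main properties}

So far we have used only the first inequality in \eqref{eq:key}. The second one yields exact asymptotics.

\begin{thm}\label{thm:limit}
Let $a\in\A$, and let $\Phi$ be admissible with $p_2>0$. Suppose that $\Phi(a)/a$ has a finite limit at infinity. Then this limit equals $\Phi'(\rho_0)$ for a unique $\rho_0\geq1$, and
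\[
a^{*n}(x)\sim n\rho_0^{n-1}a(x),\qquad |x|\to\infty,\ n\in\N .
\]
\end{thm}
\begin{proof}
Since $p_2>0$, we have $\ell_2<\infty$, and $\rho_0$ exists by Lemma~\ref{lem:mass}. Let $|x_i|\to\infty$. By \eqref{eq:crude}, after passing to a subsequence, the limits
\[
\beta_n:=\lim_{i\to\infty}\frac{a^{*n}(x_i)}{n\,a(x_i)},\qquad
\alpha_{n,L}:=\lim_{i\to\infty}\frac{\bigl(\bar a^{*(n-1)}*(\bar a\1_{B_L})\bigr)(x_i)}{a(x_i)}
\]
exist for all $n,L\in\N$ and do not exceed $\Lambda^{n-1}$. It suffices to show that $\beta_n=\rho_0^{n-1}$. We first prove that
\begin{equation}\label{eq:beta}
\Phi'(\rho_0)\beta_n=\sum_{k\geq2}kp_k\beta_{n+k-1},\qquad n\in\N .
\end{equation}

Fix $n$ and $\eps\in(0,1)$. The numbers $\alpha_{n,L}$ increase with $L$, so there is $L_0\in\N$ with $\alpha_{n,L}-\alpha_{n,L_0}\leq\eps$ for all $L$. Define $\rho>\rho_0$ by $\Phi'(\rho)=\Phi'(\rho_0)+\eps$. Apply Lemma~\ref{lem:split} with $\eta\leq\eps$, $\theta\leq\eps\inf_{B_{L_0}}\bar a$ and $L\geq L_0$.

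We have $T^{*k}(x)=0$ for $k<|x|/L$, and $T^{*k}\leq\Lambda^{k-1}\bar a$. Hence $\Phi(T)=o(a)$ at infinity, and there
\[
u\leq\Phi'(\rho)a-\Phi(a)+\Phi(T)=(\eps+o(1))\,a .
\]
So $u\leq2\eps\bar a$ outside $B_{L'}$ for some integer $L'\geq L$. In addition, $u\leq\Phi'(\rho)g$ and $g\leq\bar a$ everywhere, while $g\leq\theta\leq\eps\bar a$ on $B_{L_0}$. Altogether,
\[
u\leq\bigl(2+\Phi'(\rho)\bigr)\eps\,\bar a+\Phi'(\rho)\,\bar a\1_{B_{L'}\setminus B_{L_0}} .
\]
By \eqref{eq:crude} and the choice of $L_0$,
\[
\limsup_{i\to\infty}\frac{(b^{*(n-1)}*u)(x_i)}{a(x_i)}\leq C\eps,
\]
where $C$ does not depend on $\eps$. Next, \eqref{eq:crude} shows that $D_j/a\leq\Lambda^{j-1}$ outside $B_R$, and that all limit points of $D_j(x_i)/a(x_i)$ lie within $\eps\Lambda^{j-1}$ of $\beta_j$. Evaluate \eqref{eq:key} at $x_i$, divide by $a(x_i)$, and let $i\to\infty$. The series is dominated because $\Phi$ is entire. We find that the two sides of \eqref{eq:beta} differ by at most $C\eps$, and \eqref{eq:beta} follows.

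Put $\gamma_n:=\beta_n\rho_0^{1-n}$ and $q_j:=(j+1)p_{j+1}\rho_0^j/\Phi'(\rho_0)$ for $j\geq1$. Then $(q_j)$ is a probability distribution with a finite mean and $q_1>0$, and
\[
\gamma_n=\sum_{j\geq1}q_j\gamma_{n+j},\qquad \gamma_1=1 .
\]
Consider the increasing random walk with steps $(q_j)$ started at $n<N$, and let $N+O_{n,N}$ be its first position in $[N,\infty)$. It gets there in at most $N$ steps, so $\gamma_n=\mathbb E\,\gamma_{N+O_{n,N}}$. By the discrete renewal theorem \cite[Chapter~XIII]{Fel}, as $N\to\infty$, the law of $O_{n,N}$ converges in total variation to a law which does not depend on $n$ and has an atom at $0$. From $1=\gamma_1\geq\mathbb P(O_{1,N}=0)\gamma_N$ we see that $(\gamma_N)$ is bounded. Letting $N\to\infty$ then gives $\gamma_n=\gamma_1=1$.
\end{proof}

We now describe the local behaviour of such densities. We will use Deny's theorem \cite{Den}. It states that if the support of a finite positive measure $\mu$ generates a dense subgroup of $\X$, then every continuous $h\geq0$ with $\mu*h=h$ has the form $h(y)=\int e^{-\la\cdot y}\pi(d\la)$, where $\pi$ is a positive measure on $\{\la:\int e^{\la\cdot x}\mu(dx)=1\}$.

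\begin{lem}\label{lem:profile}
Let $a\in\A$ and $a*a\sim2\rho a$ at infinity. Every sequence with $|x_i|\to\infty$ has a subsequence along which $h_i(y):=a(x_i+y)/a(x_i)$ converges locally uniformly. The limit $h$ satisfies $a*h=\rho h$, and
\begin{equation}\label{eq:Deny}
h(y)=\int e^{-\la\cdot y}\,\pi(d\la)
\end{equation}
for a probability measure $\pi$ on $\{\widehat a=\rho\}$.
\end{lem}
\begin{proof}
Put $\mu:=a/\rho$, $\nu:=2\mu-\mu*\mu$ and $\nu_L:=\nu\1_{B_L}$. Then $\eps_L:=\sup_{|x|>L}|\nu(x)|/\mu(x)\to0$ as $L\to\infty$. By Theorem~\ref{thm:limit}, $\nu*\mu=2\mu^{*2}-\mu^{*3}\sim\mu$. Hence, for large $L$,
\begin{equation}\label{eq:reproduce}
|\nu_L*\mu-\mu|\leq(2\eps_L+o(1))\,\mu\quad\text{at infinity}.
\end{equation}
Taking one $L$ with $\eps_L<1/4$, we get $a\leq C\1_{B_L}*a$ outside a ball. By Lemma~\ref{lem:modify}, for $|y|\leq r$ and large $|x|$,
\[
a(x+y)\leq C(\1_{B_{L+r}}*a)(x)\leq C_r(\bar a*\bar a)(x)\leq C_r\Lambda\, a(x).
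\]
Thus, on each ball, the $h_i$ with large $i$ are uniformly bounded. For every $L$, the functions $\nu_L*h_i$ with large $i$ are then bounded and equicontinuous on each ball, because $\nu_L$ is integrable and compactly supported. Choose a subsequence along which they converge locally uniformly for all $L\in\N$. By \eqref{eq:reproduce}, the $h_i$ converge locally uniformly too. The limit $h$ is continuous, $h(0)=1$, and $|\nu_L*h-h|\leq2\eps_Lh$.

From \eqref{eq:disjoint} with $k=2$, we get $a_L*h\leq\rho h$ for all $L$, so $\mu*h\leq h$. Hence $|\nu|*h\leq3h$, and letting $L\to\infty$ gives $\nu*h=h$. This says that $w:=h-\mu*h\geq0$ satisfies $\mu*w=w$. Then $nw=h-\mu^{*n}*h\leq h$ for all $n$, so $w=0$. Deny's theorem now gives \eqref{eq:Deny}.
\end{proof}

\begin{thm}\label{thm:structure}
Let $a\in\A$ and $a*a\sim2\rho a$ at infinity. Then \eqref{eq:onejump} holds, and exactly one of the following occurs.
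\begin{enumerate}
\item $K=\{0\}$, $\rho=1$, and $a(x+y)\sim a(x)$ as $|x|\to\infty$, locally uniformly in $y$.
\item $K$ is a compact strictly convex set with non-empty interior, and $\partial K=\{\widehat a=\rho\}$.
\end{enumerate}
If $a$ is radial, then $K=B_\gamma$ for some $\gamma\geq0$, and \eqref{eq:shift} holds in all directions.
\end{thm}
\begin{proof}
For $|x|>2L$, the integral in \eqref{eq:onejump} equals $(a*a)(x)-2(a_L*a)(x)$. If \eqref{eq:onejump} fails, there are $\eps>0$, $L_i\to\infty$ and $|x_i|\to\infty$ with $(a_{L_i}*a)(x_i)\leq(\rho-\eps)a(x_i)$. The corresponding limit $h$ from Lemma~\ref{lem:profile} then has $(a_L*h)(0)\leq\rho-\eps$ for all $L$. This contradicts $(a*h)(0)=\rho$.

Let $\la\in K$ and $\rho'>\rho$. By \eqref{eq:disjoint}, Lemma~\ref{lem:mass} applies to $f=e^{\la\cdot x}a$ and $q=e^{\la\cdot x}a_L/\rho'$. Letting $L\to\infty$ and $\rho'\downarrow\rho$, we obtain $K=\{\widehat a\leq\rho\}$. This set is convex, closed by Fatou's lemma, and bounded because $a$ is bounded away from $0$ on an annulus.

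We claim that every $\la$ with $\widehat a(\la)<\rho$ is an interior point of $K$. Take $\rho'\in(\widehat a(\la),\rho)$. By \eqref{eq:onejump}, there is $L$ with $\rho'a\leq a_L*a$ outside a ball. Choose $\eta>0$ with $\kappa:=e^{\eta L}\widehat a(\la)/\rho'<1$, and let $w_N(x):=e^{\la\cdot x}\min\{e^{\eta|x|},N\}$. Since $w_N(x+y)\leq e^{\la\cdot y+\eta L}w_N(x)$ for $y\in B_L$, we have
\[
\int w_Na\leq C+\kappa\int w_Na<\infty,
\]
with $C$ independent of $N$. Hence $\int e^{\la\cdot x+\eta|x|}a(x)\,dx<\infty$, as claimed.

Thus $\widehat a=\rho$ on $\partial K$. If $K=\{0\}$, then $\rho=1$ and every limit \eqref{eq:Deny} equals $1$, which is the first case. Otherwise, recall that $\widehat a$ is strictly convex on $K$. It is therefore less than $\rho$ on every open segment with distinct endpoints in $K$, and such a segment lies in the interior of $K$. This is the second case.

Finally, let $a(x)=b(|x|)$. Then $K=B_\gamma$, and only $\gamma>0$ needs consideration. Let $h$ be a limit along a sequence with $x_i/|x_i|\to\omega$. Since $|x_i+y|-|x_i|\to y\cdot\omega$ and the convergence is locally uniform, $h(y)$ depends only on $y\cdot\omega$. For $y\perp\omega$, this gives $\int\cosh(\la\cdot y)\,\pi(d\la)=1$. So $\pi$ is carried by $\{\pm\gamma\omega\}$, that is,
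\[
h(y)=pe^{-\gamma y\cdot\omega}+(1-p)e^{\gamma y\cdot\omega},\qquad p\in[0,1].
\]
As all limits have this form, $b(s+1)+b(s-1)\sim2\cosh\gamma\; b(s)$. Hence, for large $s$, the inequality $b(s)\geq b(s-1)$ implies $b(s+1)\geq b(s)$. But $b(s)\to0$, because $a*a$ vanishes at infinity. Consequently $b(s+1)<b(s)$ for all large $s$. Then $h(n\omega)$ does not increase with $n$, and $p=1$.
\end{proof}

\subsection{Examples}

\paragraph{Extremal densities.}
Let $\nu\geq0$ be bounded, compactly supported and positive near the origin, with $m:=\int\nu\leq1$. Write $1-\sqrt{1-z}=\sum_{k\geq1}c_kz^k$, where $c_k>0$ and $\sum_kc_k=1$. As in \cite{CJLL}, set $\mu:=\sum_kc_k\nu^{*k}$, so that $\mu*\mu=2\mu-\nu$. With $\rho:=(1-\sqrt{1-m})^{-1}$, the density $a:=\rho\mu$ belongs to $\A$, and $a*a=2\rho a$ outside the support of $\nu$. Every $\rho\geq1$ arises in this way, and Theorem~\ref{thm:limit} gives equality in \eqref{eq:B1}. For $d=1$, these densities and their tails show that the base in Theorem~\ref{thm:A} is optimal for each $c\geq2$.

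Here $K=\{\widehat\nu\leq1\}$. If $m=1$ and $\nu$ has a non-zero mean, then $\rho=1$ and $K\neq\{0\}$. So the second case of Theorem~\ref{thm:structure} can occur even when $a*a\sim2a$.

\paragraph{Radial densities with log-convex tails.}
Let $a(x)=b(|x|)$ belong to $\A$, where $b$ is eventually decreasing and log-convex. Suppose that there is $h(s)<s/2$ with $h(s)\to\infty$, $b(s\pm h(s))\sim b(s)$ and $s^db(h(s))\to0$. Then the usual splitting argument gives $a*a\sim2a$. Indeed, $(a*a)(x)$ is twice the integral of $a(x-y)a(y)$ over $|y|\leq|x-y|$. Let $s=|x|$. The part $|y|\leq h(s)$ contributes $(1+o(1))b(s)$ to this integral. The integrand is at most $b(h(s))b(s-h(s))$ for $h(s)<|y|\leq s$, and at most $b(s)a(y)$ for $|y|>s$, so these parts are $o(b(s))$.

With the functions $h$ given in \cite[Section~3.2]{FT}, this covers the four model tails considered there: $s^{-D}$ with $D>d$, $\exp(-s^\beta)$ with $0<\beta<1$, and $\exp(-D(\log s)^q)$ and $\exp(-s/(\log s)^q)$ with $D>0$, $q>1$. For all of them, \eqref{eq:B2} holds with $\rho=1$.

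\paragraph{A density without the shift condition.}
In the last example, the direction of decay is slowly turned around near a sparse sequence of points.

\begin{prop}\label{prop:spiral}
Let $d\geq2$ and $e_1:=(1,0,\dots,0)$. There exists $a\in\A$ such that $(a*a)/a$ has a finite limit at infinity, while $a((s+1)e_1)/a(se_1)$ has both $e$ and $e^{-1}$ as limit points as $s\to\infty$.
\end{prop}
\begin{proof}
We ignore the normalization, which can be restored at the end. Let $\psi\geq0$ be increasing and concave on $\R_+$, with $\psi(r)=r/\sqrt{\log r}$ for large $r$, and set $a_0(x):=e^{-|x|-\psi(|x|)}$. Take a smooth function $\chi$ equal to $\pi$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $k\geq2$, put
\[
Q_k(y):=y_1\cos\vartheta_k(y)+y_2\sin\vartheta_k(y),\qquad \vartheta_k(y):=\chi\Bigl(\frac{\log|y|}{\log k}\Bigr).
\]
Then $Q_k(y)=-y_1$ for $|y|\leq k$, $Q_k(y)=y_1$ for $|y|\geq k^2$, and
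\begin{equation}\label{eq:Q}
\bigl||\nabla Q_k|-1\bigr|\leq C/\log k,\qquad |\nabla^2Q_k|\leq C/k .
\end{equation}

Radii $r_k>2k^2$ will be specified shortly. Given them, choose $x_k=s_ke_1$ with $s_k\geq2k^3$ growing so fast that the balls $x_k+B_{r_k+2k^3}$ are disjoint and
\begin{equation}\label{eq:flat}
\Bigl|\log\frac{a_0(x_k+y)}{a_0(x_k)}+y_1\Bigr|\leq\frac1k,\qquad |y|\leq r_k+2k^3 .
\end{equation}
Let $U_k:=x_k+B_{k^2}$. Define $\varphi(x_k+y):=y_1-Q_k(y)$ on $U_k$, and $\varphi:=0$ outside $\bigcup_kU_k$. Then $|\varphi|\leq2k^2$ on $U_k$, and hence $|\varphi(x)|\leq2|x|^{2/3}$. Put $v_k:=a_0(e^\varphi-1)\1_{U_k}$.

Let $\sigma_k$ be the uniform measure on the sphere $\{|y|=r_k\}$, normalized so that $\int e^{\la\cdot y}\sigma_k(dy)=1$ for $|\la|=1$. Its total mass is at most $Ce^{-r_k}r_k^{(d-1)/2}$. A ball of radius $k^2$ carries at most a fraction $C_kr_k^{1-d}$ of this mass, where $C_k$ denotes constants depending only on $k$ and $d$. Since $|v_k|\leq C_ka_0(x_k)$,
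\[
|v_k*\sigma_k|\leq C_k\,a_0(x_k)\,e^{-r_k}r_k^{-(d-1)/2}.
\]
The function $v_k*\sigma_k$ is supported in the shell $\bigl||x-x_k|-r_k\bigr|\leq k^2$. This shell misses $U_k$, and on it $a_0\geq a_0(x_k)e^{-r_k-k^2-1}$. As $d\geq2$, we can fix $r_k$, independently of $s_k$, so that $|v_k*\sigma_k|\leq a_0/k$. Define
\[
a:=a_0+\sum_{k\geq2}(v_k-v_k*\sigma_k).
\]
The ratio $a/(a_0e^\varphi)$ lies in $[\frac12,\frac32]$ and tends to $1$ at infinity. In particular, $a$ is positive and bounded, and $e^{|x|}a(x)$ is integrable. By the normalization of $\sigma_k$,
\begin{equation}\label{eq:sphere}
\widehat a(\la)=\widehat{a_0}(e_1)\quad\text{for all }|\la|=1.
\end{equation}

Every sequence of points $x$ going to infinity has a subsequence along which $a(x-y)/a(x)\to e^{\la\cdot y}$ for all $y$ and some unit vector $\la$. Indeed, if the distance from $x$ to $\bigcup_kU_k$ tends to infinity, we take $\la=\lim x/|x|$. If $x$ stays within a bounded distance of $U_k$ with $k=k(x)\to\infty$, we take $\la=\lim\nabla Q_k(x-x_k)$ and use \eqref{eq:Q} and \eqref{eq:flat}. Along $x_k$ we have $\la=-e_1$, and along $x_k+2k^3e_1$ we have $\la=e_1$. This gives the two limit points in the statement.

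Next, we show that
\begin{equation}\label{eq:dom}
\frac{a(x-y)a(y)}{a(x)}\leq Ce^{-r^{3/4}},\qquad r:=|y|\leq|x-y| .
\end{equation}
Suppose first that neither $x$ nor $x-y$ lies in a ball $U_k$ with $k^3>r$. Then $|\varphi|\leq2r^{2/3}$ at each of the points $x$, $x-y$ and $y$. By the concavity of $\psi$, the left-hand side of \eqref{eq:dom} is at most $C\exp\bigl(6r^{2/3}+\psi(2r)-2\psi(r)\bigr)$. This is enough, since $2\psi(r)-\psi(2r)\sim(\log2)\,r(\log r)^{-3/2}$.

Otherwise, both $x$ and $x-y$ lie in $x_k+B_{2k^3}$ for some $k>r^{1/3}$. By \eqref{eq:Q} and \eqref{eq:flat}, $a(x-y)/a(x)\leq C\exp(r+Cr/\log k)$. The left-hand side of \eqref{eq:dom} is then at most $C\exp\bigl(Cr/\log(2+r)+2r^{2/3}-\psi(r)\bigr)$, which is again enough.

Since $(a*a)(x)$ is twice the integral over $|y|\leq|x-y|$, dominated convergence and \eqref{eq:sphere} give $(a*a)(x)/a(x)\to2\widehat{a_0}(e_1)$ along each of the subsequences above. Hence this limit holds as $|x|\to\infty$.
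\end{proof}

\section*{Appendix: Non-local heat equation}
\setcounter{equation}{0}
\setcounter{thm}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thethm}{A.\arabic{thm}}

For $\ka>0$ and $a\in\A$, the equation $\partial_tu=\ka(a*u-u)$ on $\X$ has the fundamental solution $e^{-\ka t}\bigl(\delta_0+\phi(\cdot,t)\bigr)$, where
\[
\phi(x,t):=\sum_{n\geq1}\frac{(\ka t)^n}{n!}\,a^{*n}(x).
\]
For $d>1$, the function $\phi$ was estimated in \cite{FT} by a multiple of $a^\alpha$, $\alpha<1$. Its directional asymptotics was found in \cite{KS19,KP} for almost radially decreasing kernels satisfying \eqref{eq:shift}. For general kernels, we obtain the following.

\begin{cor}
Let $a\in\A$.
\begin{enumerate}
\item If $\ell_2=2\rho<\infty$, then $\limsup_{|x|\to\infty}\phi(x,t)/a(x)\leq\ka te^{\rho\ka t}$ for all $t>0$. Moreover, for each $\delta>0$,
\[
\phi(x,t)\leq C_\delta\bigl(e^{(\rho+\delta)\ka t}-1\bigr)a(x),\qquad |x|>R,\ t>0.
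\]
\item The ratio $\phi(x,t)/a(x)$ has a finite limit as $|x|\to\infty$ for one $t>0$ if and only if $a*a\sim2\rho a$ for some $\rho\geq1$. In this case, $\phi(x,t)\sim\ka te^{\rho\ka t}a(x)$ for every $t>0$.
\item For $\rho\geq1$, the inequality $\phi(x,t)\leq\ka te^{\rho\ka t}a(x)$ holds for all $x\in\X$ and $t>0$ if and only if $a*a\leq2\rho a$ on $\X$.
\end{enumerate}
\end{cor}
\begin{proof}
The first statement follows by summing \eqref{eq:B1} and \eqref{eq:B2}, the latter providing domination. In the second, necessity follows from Theorem~\ref{thm:limit} with $\Phi(z)=e^{\ka tz}-1-\ka tz$. Sufficiency and the value of the limit follow from the same theorem with $\Phi(z)=z^2$, together with \eqref{eq:B2}. In the third, sufficiency follows from Theorem~\ref{thm:level} with $\theta=\sup a$, which gives $a^{*n}\leq n\rho^{n-1}a$. For necessity, compare the coefficients of $t^2$ as $t\downarrow0$.
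\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK} S.~Asmussen, S.~Foss and D.~Korshunov, Asymptotics for sums of random variables with local subexponential behaviour, \emph{J. Theoret. Probab.} 16 (2003), 489--518.

\bibitem{AN} K.~B.~Athreya and P.~E.~Ney, \emph{Branching Processes}, Springer, 1972.

\bibitem{BK} M.~Baraniewicz and K.~Kaleta, Exponential densities and compound Poisson measures, arXiv:2206.02258.

\bibitem{CJLL} E.~A.~Carlen, I.~Jauslin, E.~H.~Lieb and M.~P.~Loss, On the convolution inequality $f\geq f\star f$, \emph{Int. Math. Res. Not.} (2021); arXiv:2002.04184.

\bibitem{Chi} V.~P.~Chistyakov, A theorem on sums of independent positive random variables and its applications to branching random processes, \emph{Theory Probab. Appl.} 9 (1964), 640--648.

\bibitem{CNW} J.~Chover, P.~Ney and S.~Wainger, Functions of probability measures, \emph{J. Analyse Math.} 26 (1973), 255--302.

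\bibitem{CK} D.~C.~Cox and J.~H.~B.~Kemperman, Sharp bounds on the absolute moments of a sum of two i.i.d.\ random variables, \emph{Ann. Probab.} 11 (1983), 765--771.

\bibitem{Den} J.~Deny, Sur l'\'equation de convolution $\mu=\mu*\sigma$, \emph{S\'eminaire Brelot--Choquet--Deny. Th\'eorie du potentiel} 4 (1959--1960), exp.~5.

\bibitem{Dew} U.~Dewan, Iterated convolution inequalities on $\X$ and Riemannian symmetric spaces of non-compact type, arXiv:2504.05257.

\bibitem{Fel} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd edn., Wiley, 1968.

\bibitem{FT} D.~Finkelshtein and P.~Tkachov, Kesten's bound for subexponential densities on the real line and its multi-dimensional analogues, \emph{Adv. Appl. Probab.} 50 (2018), 373--395; arXiv:1704.05829.

\bibitem{KP} K.~Kaleta and D.~Ponikowski, On directional convolution equivalent densities, \emph{Electron. J. Probab.} 27 (2022); arXiv:2109.06336.

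\bibitem{KS17} K.~Kaleta and P.~Sztonyk, Small-time sharp bounds for kernels of convolution semigroups, \emph{J. Anal. Math.} 132 (2017), 355--394.

\bibitem{KS19} K.~Kaleta and P.~Sztonyk, Spatial asymptotics at infinity for heat kernels of integro-differential operators, \emph{Trans. Amer. Math. Soc.} 371 (2019), 6627--6663.

\bibitem{Klu} C.~Kl\"uppelberg, Subexponential distributions and characterizations of related classes, \emph{Probab. Theory Related Fields} 82 (1989), 259--269.

\bibitem{SW} T.~Shimura and T.~Watanabe, Infinite divisibility and generalized subexponentiality, \emph{Bernoulli} 11 (2005), 445--469.

\bibitem{WCX} Y.~Wang, Z.~Cui and H.~Xu, Some positive conclusions related to the Embrechts--Goldie conjecture, arXiv:1609.00912.

\end{thebibliography}

\end{document}
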